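\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage}
\usepackage{framed}
\usepackage{algorithmicx, algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\indeg}{\deg^{\rm in}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}

\title{Near-optimal local reconstructors and tolerant testers\\ for edge and vertex connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local reconstructor answers queries about a corrected version of a huge graph
while reading only a small part of the input. We give local reconstructors for all
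four standard forms of $k$-connectivity: edge and vertex connectivity, in undirected
and in directed graphs. On every $n$-vertex input, the corrected graph is always
$k$-connected, and the expected number of added edges exceeds the minimum possible by
at most $\beta n$. Each answer takes $\poly(k/\beta)$ queries, regardless of $n$ and of
the degrees. For $k\ge2$, the previous reconstructor, due to Campagna, Guo and Rubinfeld,
handles undirected edge connectivity only, makes $(k\log n)^{O(k)}$ queries, and loses a
factor of about $2k$ in the distance.

We also estimate the number of missing edges of a large graph to within $\beta n$, using
$\widetilde O(k^4/\beta^2)$ queries. This yields tolerant testers for all four
properties with any gap $\gamma$ between the two distances. They make
$\widetilde O(\gamma^{-2})$ queries for fixed $k$, and $\widetilde O(\gamma^{-4})$
queries uniformly in $k$.

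The main tool is a local algorithm that evaluates the greedy solution of the underlying
covering problem exactly, with no recursive calls. On a query $v$ it meets at most
$k$ vertices that come after $v$ in the greedy order.
\end{abstract}

\section{Introduction}

Consider a network, far too large to read, that ought to survive the failure of any
$k-1$ links or nodes but does not. We would like to repair it by adding as few links as
possible. We would also like every node to work out its own new links after looking at a
tiny part of the network. A \emph{local reconstructor} is an algorithm for this task. Its
random tape determines one corrected graph $\widetilde G$, and it answers each query about
$\widetilde G$ from scratch, using few queries to the input $G$. A \emph{tolerant tester}
has the related task of deciding whether $G$ needs few or many repairs.

Campagna, Guo and Rubinfeld~\cite{CGR13} gave local reconstructors for connectivity
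properties. For ordinary connectivity theirs is essentially optimal: it turns a graph at
distance $\epsilon$ from the property into a connected graph at distance
$(1+\alpha)\epsilon$ from the input. For strong connectivity they lose a factor
$4+\alpha$. For $k$-edge-connectivity in undirected graphs they raise the connectivity one
unit at a time. This takes $(k\log n)^{O(k)}$ queries even for fixed accuracy, and the
analysis loses a factor of about $2k$.

With access to the whole graph, the same task is the classical problem of connectivity
augmentation, which has a rich min--max theory. In this paper we show that its optimum can
be matched locally, up to an arbitrarily small additive term, for every standard form of
$k$-connectivity.

\paragraph{Our results.}
The following hold for edge and vertex connectivity, in undirected and in directed graphs.
Here $\opt(G)$ is the least number of edges whose addition makes $G$ $k$-connected.
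\begin{itemize}
\item
We give a local reconstructor that adds at most $\opt(G)+\beta n$ edges in expectation and
makes $\poly(k/\beta)$ queries in the worst case (Theorem~\ref{t:recon}). It needs no
promise on $G$, and its output is $k$-connected for every choice of the random tape.
\item
We estimate $\opt(G)$ to within $\beta n$ with $\widetilde O(k^4/\beta^2)$ queries, once $n$
exceeds a polynomial in $k/\beta$ (Theorem~\ref{t:est}). The exponent of $\beta$ is optimal,
since $\Omega(1/\beta^2)$ queries are needed already for $k=1$~\cite{CRT05}.
\item
We obtain $(\epsilon,\epsilon+\gamma)$-tolerant testers for all $\epsilon,\gamma>0$. Their
query complexity on large graphs is bounded by a polynomial in $1/\gamma$ that does not
depend on $k$ (Corollary~\ref{c:tol}).
\end{itemize}
As far as we know, for $k\ge2$ the directed and vertex versions previously had no local
reconstructor, and no tolerant tester with an arbitrarily small gap.

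\paragraph{Our approach.}
We follow the outline of Frank's offline algorithm~\cite{F92}. First we decide how many
new edges each vertex needs, and then we pair up these demands. Both steps are sequential
as they stand.

Optimal demands are given by a greedy rule, in which the demand of a vertex depends on the
demands of earlier vertices. The usual way to make such a rule local is to simulate it
recursively in a random order~\cite{NO08}, and a direct simulation can take exponentially
many queries. We avoid recursion altogether. Running the greedy rule inside the explored
part of the graph can only \emph{underestimate} each demand, and underestimates for the
other vertices are exactly what is needed to certify an \emph{upper} bound on the demand of
the queried vertex. We explore until the two bounds meet. Each newly found vertex that comes
later in the order closes the gap by one, so the search ends quickly.

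We then pair the demands inside small random buckets. An uncrossing argument shows that
very few pairs are harmful. Undirected vertex connectivity needs an extra step, because
$k-1$ vertices of huge degree may separate the graph into linearly many pieces. Finally we
run the first step once more, to find the few defects that remain, and attach these to
super-nodes as in~\cite{CGR13}.

\paragraph{Related work.}
Local reconstruction originates in work on monotonicity~\cite{ACCL08,SS10}, and it is a
special case of local computation~\cite{RTVX11}. Brakerski~\cite{B08} connected it to
tolerant testing, a notion due to Parnas, Ron and Rubinfeld~\cite{PRR06}. Ordinary testers
for connectivity properties appear in~\cite{GR02,BR02,PR02,YI10,OR11,YI12}. For the directed
and vertex versions their cost was exponential in $k$ until the work of Forster et
al.~\cite{FNSYY20}. See~\cite{PPRV26} for recent work on testing edge connectivity.
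Chazelle, Rubinfeld and Trevisan~\cite{CRT05} estimate the number of connected components.
Marko and Ron~\cite{MR09} estimate the distance to undirected $k$-edge-connectivity with
polynomially many queries. Their method uses the laminar family of extreme sets, which is
specific to that case.

The quantities that govern $\opt(G)$ come from the offline
literature~\cite{ET76,WN87,F92,FJ95,J95,JJ05}, as does the method of splitting off. The
greedy rule is the standard one for intersecting supermodular functions, and our
Lemma~\ref{l:mono} is a form of the known fact that their Dilworth truncation is
supermodular (see~\cite{FT88}). Bounds on the number of harmful pairs are used in a similar
spirit by Jackson and Jord\'an~\cite{JJ05}, and by Lau and Yung~\cite{LY13}, who also split
off at random. We prove the versions that we need.

\paragraph{Organization.}
Section~\ref{s:prelim} fixes the model and Section~\ref{s:results} states the results.
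Section~\ref{s:demand} computes demands locally. Section~\ref{s:super} uses super-nodes to
reduce reconstruction to the pairing of demands. We carry out the pairing for directed
graphs in Section~\ref{s:dir}, and for undirected edge and vertex connectivity in
Sections~\ref{s:edge} and~\ref{s:vertex}. Section~\ref{s:est} gives the tolerant testers.

\section{Preliminaries}\label{s:prelim}

We work in the general sparse model~\cite{PR02,CGR13}. Graphs are simple and have vertex
set $V=\{1,\ldots,n\}$ with $n>k$. A directed graph may contain both $(u,v)$ and $(v,u)$. A
\emph{neighbor oracle} returns the degree or the $i$-th neighbor of a given vertex. For
directed graphs it does so for both in-neighbors and out-neighbors.

A graph is \emph{$k$-edge-connected} (\emph{$k$-vertex-connected}) if it stays connected
after the deletion of any fewer than $k$ edges (vertices). For directed graphs, connected
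means strongly connected. Throughout, \emph{$k$-connectivity} stands for one of these four
properties, and we speak of the \emph{edge case} and the \emph{vertex case}. Undirected
connectivity with $k=1$ is counted as a vertex case.

Distances are normalized by a bound $m$ on the number of edges. Deleting edges never helps,
so the distance from $G$ to $k$-connectivity is $\opt(G)/m$. A $k$-connected graph has at
least $kn/2$ edges, so we assume $m\ge kn/2$.

\subsection{Local reconstructors and tolerant testers}

\begin{defn}
A \emph{local reconstructor} has access to a neighbor oracle for $G$ and to a random tape,
which together determine a set $A$ of edges. Given a vertex $v$, it lists the edges of $A$
at $v$. The corrected graph is $\widetilde G=G\cup A$. The \emph{query complexity} is the
largest number of oracle queries made for one vertex. It is an
\emph{$(\epsilon_1,\epsilon_2,\delta)$-LR} if, whenever $G$ has distance at most
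$\epsilon_1$ from the property, with probability at least $1-\delta$ the graph
$\widetilde G$ has the property and $|A|\le\epsilon_2m$.
\end{defn}

The definition in~\cite{CGR13} asks for an edge oracle for $\widetilde G$. One gets it from
ours by also checking whether the queried pair is an edge of $G$, as the procedures there
do. One such check per listed edge gives a neighbor oracle as well. We do not charge for
access to the random tape, which holds random ranks and random permutations.

\begin{defn}
An \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} accepts graphs at distance at most
$\epsilon_1$ from the property and rejects graphs at distance more than $\epsilon_2$, each
with probability at least $2/3$.
\end{defn}

\subsection{Deficiency}

We view an undirected edge as two opposite arcs. For $X\subseteq V$, let $N(X)$ be the set
of vertices outside $X$ that have an arc into $X$. Put
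\[
f(X)=\begin{cases}
\text{the number of arcs entering $X$}&\text{in the edge case,}\\
|N(X)|&\text{in the vertex case.}
\end{cases}
\]
We use the following standard facts.
\begin{enumerate}[(F1)]
\item $f$ is submodular: $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$.
\item $\indeg(v)-|X|<|N(X)|\le f(X)$ for every $v\in X$.
\item Adding an arc $(u,v)$ changes $f(X)$ only if $v\in X$ and $u\notin X$, and then
raises it by at most one. It does raise it if $v\in X$ and $u\notin X\cup N(X)$.
\item If $G$ is undirected and $Y$ is a component of $G[X]$, then $N(Y)\subseteq N(X)$ and
$f(Y)\le f(X)$.
\end{enumerate}

\begin{defn}
The \emph{deficiency} $\nu(G)$ is the maximum of $\sum_i(k-f(X_i))$ over all families of
disjoint nonempty sets $X_i\subseteq V$. For undirected $G$, let $b(G)$ be the maximum number
of components of $G-S$ over all $S$ with $|S|<k$. With $G^\rev$ denoting the reverse of $G$,
put
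\[
\Phi(G)=\begin{cases}
\max\{\nu(G),\nu(G^\rev)\}&\text{for directed graphs,}\\
\nu(G)/2&\text{in the undirected edge case,}\\
\max\{\nu(G)/2,\,b(G)\}&\text{in the undirected vertex case.}
\end{cases}
\]
\end{defn}

\begin{lemma}\label{l:lower}
If $n\ge2k$, then $\opt(G)\ge\Phi(G)-k$.
\end{lemma}
\begin{proof}
In a $k$-connected graph, $f(X)\ge k$ whenever $1\le|X|\le n-k$. A disjoint family has at
most one set of size more than $n-k$, and that set contributes at most $k$. By (F3), each
new arc raises $\sum_if(X_i)$ by at most one. So at least $\nu(G)-k$ arcs must be added,
and the same argument applies to $G^\rev$. In the undirected vertex case, reconnecting
$G-S$ takes $b(G)-1$ edges.
\end{proof}

\section{Local reconstructors and tolerant testers}\label{s:results}

Each statement in this section holds for all four forms of $k$-connectivity and every
$k\ge1$. The letter $C$ denotes a sufficiently large absolute constant.

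\begin{theorem}\label{t:recon}
For every $\beta\in(0,1]$ there is a local reconstructor with query complexity $(2k/\beta)^C$
such that, for every graph $G$, the graph $\widetilde G$ is always $k$-connected and
\[
\E|A|\le\opt(G)+\beta n .
\]
Every vertex lies in at most $(2k/\beta)^C$ edges of $A$.
\end{theorem}

\begin{theorem}\label{t:est}
For every $\beta\in(0,1]$ and $n\ge(2k/\beta)^C$, one can estimate $\opt(G)$ to within
$\beta n$, with probability at least $2/3$, using $O(k^4\beta^{-2}\log^3(2k/\beta))$ queries.
\end{theorem}

Since $|A|-\opt(G)$ is never negative, we may apply Markov's inequality to it. Taking
$\beta=\alpha\epsilon\delta/2$ in Theorem~\ref{t:recon} gives the first corollary below. The
second is proved in Section~\ref{s:est}.

\begin{cor}\label{c:lr}
For all $\alpha,\epsilon,\delta\in(0,1)$ there is an $(\epsilon,(1+\alpha)\epsilon,\delta)$-LR
for $k$-connectivity with query complexity $\poly\left(\frac{k}{\alpha\epsilon\delta}\right)$.
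\end{cor}

\begin{cor}\label{c:tol}
For all $\epsilon\ge0$, $\gamma\in(0,1)$ and $n\ge(40k/\gamma)^C$, there is an
$(\epsilon,\epsilon+\gamma)$-tolerant tester for $k$-connectivity with query complexity
$O\left(\min\{k,1/\gamma\}^2\,\gamma^{-2}\log^3(2/\gamma)\right)$.
\end{cor}

Graphs below the size thresholds can be read in full with polynomially many queries. We have
not tried to optimize $C$, and we do not know the best dependence on $k$ in
Theorem~\ref{t:est}.

\section{Local computation of demands}\label{s:demand}

In this section we show how a vertex can find out how many new incoming edges it needs. The
argument is the same for all four properties.

\subsection{Preliminaries}

\begin{defn}
A vector $c:V\to\{0,\ldots,k\}$ \emph{covers} $U\subseteq V$ if $c(X)+f(X)\ge k$ for every
nonempty $X\subseteq U$, where $c(X)=\sum_{x\in X}c(x)$. Such a set $X$ is \emph{tight} if
equality holds.
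\end{defn}

If $c$ covers $U$, then by (F1) the union of two intersecting tight subsets of $U$ is tight.
Hence \emph{the maximal tight sets are disjoint}.

Give the vertices distinct ranks $r(v)\in(0,1)$. For $W\subseteq V$, define a vector $d_W$
that vanishes outside $W$ by going through $W$ in order of decreasing rank and setting
\begin{equation}\label{e:greedy}
d_W(v)=\max\Bigl\{0,\ \max_X\bigl(k-f(X)-d_W(X\setminus\{v\})\bigr)\Bigr\}.
\end{equation}
Here $X$ ranges over the subsets of $W$ whose lowest-ranked vertex is $v$. The function $f$
is always that of $G$, so $d_W$ is determined by the ranks in $W$ and the arcs with heads in
$W$. We call $d(v)=d_V(v)$ the \emph{demand} of $v$.

\begin{lemma}\label{l:greedy}
The vector $d_W$ covers $W$, and every $v$ with $d_W(v)>0$ is the lowest-ranked vertex of a
tight subset of $W$. Moreover, $d(V)=\nu(G)$.
\end{lemma}
\begin{proof}
The first sentence is immediate from~\eqref{e:greedy}. Since $d$ covers $V$, we have
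$d(V)\ge\nu(G)$. The maximal tight sets $X_i$ are disjoint and contain the support of $d$, so
$d(V)=\sum_i(k-f(X_i))\le\nu(G)$.
\end{proof}

\subsection{High level description}

For undirected graphs and $k=1$, we have $d(v)=1$ exactly when $v$ has the lowest rank in its
component. This is the leader rule of~\cite{CGR13}, and a search from $v$ can stop at the
first vertex of lower rank. For larger $k$ the demand of $v$ depends on the demands of other
vertices, which depend on further demands in turn. The next lemma lets us replace all of
these by values computed inside the explored set.

\begin{lemma}\label{l:mono}
If $W\subseteq W'$, then $d_W(v)\le d_{W'}(v)$ for every $v$.
\end{lemma}
\begin{proof}
Suppose $d_W(v)>0$, and let $X\subseteq W$ be a $d_W$-tight set whose lowest-ranked vertex
is $v$. Let $P=\{u\in W':r(u)>r(v)\}$. By Lemma~\ref{l:greedy}, every $u\in P$ with
$d_{W'}(u)>0$ lies in a $d_{W'}$-tight subset of $P$. Let $Y_1,\ldots,Y_t$ be the maximal
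$d_{W'}$-tight subsets of $P$ that meet $X$, and put $X'=X\cup Y_1\cup\cdots\cup Y_t$. Then
$v$ has the lowest rank in $X'$, and $d_{W'}(X'\setminus\{v\})=\sum_id_{W'}(Y_i)$.

The $Y_i$ are disjoint, so adding them one at a time and using (F1) gives
\[
f(X')\le f(X)+\sum_i\bigl(f(Y_i)-f(X\cap Y_i)\bigr).
\]
Since $d_W$ covers $W$, we also have
$f(Y_i)+d_{W'}(Y_i)=k\le f(X\cap Y_i)+d_W(X\cap Y_i)$. Therefore
\[
f(X')+d_{W'}(X'\setminus\{v\})\le f(X)+\sum_id_W(X\cap Y_i)
\le f(X)+d_W(X\setminus\{v\})=k-d_W(v).
\]
By~\eqref{e:greedy}, $d_{W'}(v)\ge d_W(v)$.
\end{proof}

\subsection{Algorithm}

Fix the queried vertex $v$. A vertex is \emph{low} if its rank is less than $r(v)$. A
\emph{candidate} is a set that contains $v$ and no low vertex. The algorithm keeps the set
$F$ of arcs read so far, and $f_F$ denotes the function $f$ of the graph $(V,F)$. A vertex is
\emph{seen} if it is $v$ or an end of an arc of $F$. We look up the rank and the in-degree of
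a vertex when it is first seen.

\begin{framed}
\begin{algorithmic}
\Procedure{Demand}{$v$}
\State $F\gets\emptyset$
\Loop
  \State $W\gets$ the seen vertices that are not low and have all incoming arcs in $F$
  \State $\lambda\gets$ the minimum of $d_W(X)+f_F(X)$ over all candidates $X$
  \If{$\lambda\ge k$}
    \State \Return $d_W(v)$
  \EndIf
  \State $X^*\gets$ the smallest candidate attaining $\lambda$
  \State Read the next incoming arc of the first vertex of $X^*\setminus W$, and add it to $F$
\EndLoop
\EndProcedure
\end{algorithmic}
\end{framed}

By (F1) the minimizers are closed under intersection, so $X^*$ is contained in all of them.
Removing unseen vertices from a candidate does not change its value. Hence $X^*$ consists of
seen vertices, and $\lambda$ and $X^*$ can be found without further queries. If $\lambda<k$
then $X^*\not\subseteq W$, because $d_W$ covers $W$ and $f_F=f$ on subsets of $W$. So the
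last line is well defined.

\begin{theorem}\label{t:demand}
$\textsc{Demand}(v)$ returns $d(v)$, and it stops no later than when it has seen $k$ low
vertices. If it sees $t$ vertices in total, it makes at most $t^2$ queries.
\end{theorem}
\begin{proof}
Every iteration but the last reads a new arc, so the procedure stops. At that point, every
candidate $X$ satisfies
\[
d_W(v)+d(X\setminus\{v\})+f(X)\ \ge\ d_W(X)+f_F(X)\ \ge\ k,
\]
by Lemma~\ref{l:mono} and (F3). So $d(v)\le d_W(v)$ by~\eqref{e:greedy}.
Lemma~\ref{l:mono} gives the reverse inequality.

As $F$ and $W$ grow, the value of a candidate never decreases, again by Lemma~\ref{l:mono}
and (F3). Suppose we read an arc $(u,x)$ whose tail $u$ is low and was not seen before. Every
minimizer contains $x$. It does not contain $u$, and no earlier arc of $F$ leaves $u$. By
(F3) the value of every minimizer grows, so $\lambda$ grows by at least one. Thus
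$\lambda\ge k$ once $k$ low vertices are seen.

Finally, there are $t$ degree queries, and at most $t(t-1)$ arcs join seen vertices.
\end{proof}

From now on the ranks are independent and uniform. Given $r(v)=\rho$, each newly seen vertex
is low with probability $\rho$, independently of the past. So $t-1$ is stochastically
dominated by the number of coin tosses of bias $\rho$ needed for $k$ successes. That number
has mean $k/\rho$ and variance at most $k/\rho^2$. Hence
\begin{equation}\label{e:cost}
\E[\,t-1\mid r(v)=\rho\,]\le k/\rho,\qquad \E[\,t^2\mid r(v)=\rho\,]\le8k^2/\rho^2 .
\end{equation}

\section{Finishing with super-nodes}\label{s:super}

We now reduce Theorem~\ref{t:recon} to the task of making the deficiency small. Let $1/\eta$
be an integer, at least $2$, to be chosen later. Put
\[
L=k/\eta^2,\qquad s=(kL)^2/\eta^6,\qquad n_0=(k/\eta)^{23}.
\]
Unless stated otherwise, $n\ge n_0$. All constants hidden in $O(\cdot)$ are absolute.

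In Sections~\ref{s:super}--\ref{s:vertex} we \emph{abort} a run of \textsc{Demand} as soon
as it sees more than $L$ vertices. A run then makes $O(L^2)$ queries. By~\eqref{e:cost} and
Markov's inequality, it aborts with probability at most $\eta+k/(\eta L)=2\eta$.

\begin{lemma}\label{l:super}
Given a neighbor oracle for a graph $G'$ on $V$, one can locally add edges so that the result
is always $k$-connected. The expected number of added edges is
$O\bigl(k\nu(G')+k\nu(G'^{\,\rev})+k\eta n\bigr)$, and those at a given vertex can be listed
with $O(kL^2/\eta)$ queries.
\end{lemma}
\begin{proof}
Let the \emph{super-nodes} be $B=\{1,\ldots,\lceil\eta n\rceil\}$. The \emph{anchors} of a
vertex $v$ are the $k$ super-nodes congruent to $v+1,\ldots,v+k$ modulo $|B|$. Using fresh
ranks, \emph{mark} $v$ if $\textsc{Demand}(v)$ aborts or is positive, on $G'$ or on its
reverse. Join every super-node and every marked vertex to its anchors, in both directions.
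By Lemma~\ref{l:greedy}, the expected number of marked vertices is at most
$\nu(G')+\nu(G'^{\,\rev})+4\eta n$. Each super-node is an anchor of at most $k/\eta$
vertices, which gives the query bound.

After the deletion of fewer than $k$ super-nodes, cyclically consecutive survivors are still
adjacent. So $B$ induces a $k$-vertex-connected graph, which is then also $k$-edge-connected.

Now delete fewer than $k$ vertices or edges from the new graph, according to the case. Let
$X$ be the set of surviving vertices that can still reach a given survivor $v$. In the new
graph $f(X)<k$, and so the same holds in $G'$. Hence $X$ contains a vertex of positive demand,
and this vertex is marked. If $X\cap B$ were empty, its $k$ anchors would lie in $N(X)$,
contradicting (F2). So $v$ is reachable from a surviving super-node. By symmetry $v$ also
reaches one, and the remaining graph is connected.
\end{proof}

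The next proposition is proved in Sections~\ref{s:dir}, \ref{s:edge} and~\ref{s:vertex}.

\begin{prop}\label{p:pair}
There is a random supergraph $G'$ of $G$ with the following properties.
\begin{enumerate}[(i)]
\item The expected number of new edges is at most $\Phi(G)+O(\eta n)$.
\item $\E\,\nu(G')$ and $\E\,\nu(G'^{\,\rev})$ are $O(k\eta n)$.
\item Each vertex gains $\poly(k/\eta)$ edges, and a neighbor oracle for $G'$ can be
implemented with $\poly(k/\eta)$ queries to $G$ per call.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:recon}]
Apply Lemma~\ref{l:super} to the graph $G'$ of Proposition~\ref{p:pair}. The result is always
$k$-connected, and $\E|A|\le\Phi(G)+O(k^2\eta n)$. Take $1/\eta=\lceil C_0k^2/\beta\rceil$
for a large constant $C_0$. Then $\E|A|\le\Phi(G)+\beta n-k$, and Lemma~\ref{l:lower} gives
the claim. If $n<n_0$, we read the whole graph and use the lexicographically first optimal
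augmentation.
\end{proof}

This proof also shows that
\begin{equation}\label{e:phi}
|\opt(G)-\Phi(G)|\le\beta n\qquad\text{whenever }n\ge n_0 ,
\end{equation}
where $n_0=\poly(k/\beta)$.

\paragraph{Stubs.}
All three proofs of Proposition~\ref{p:pair} start in the same way. Let $c(v)$ be the output
of $\textsc{Demand}(v)$, or $0$ if the run aborts. We say that $v$ carries $c(v)$
\emph{stubs}. There are at most $\nu(G)$ stubs in all. A vertex with a stub had its whole list
read, so its in-degree is less than $L$. In the undirected vertex case let $H$ be the set of
vertices of degree at least $L$ in $G$, which carry no stubs. In the other cases let
$H=\emptyset$.

Every new edge will use up at least one stub. In the analysis we add the edges one at a time.
We let $c$ count the stubs that remain, and we keep a set $Z$ of \emph{abandoned} vertices
such that
\begin{equation}\tag{I}
\text{$c$ covers $U=V\setminus(H\cup Z)$ in the current graph.}
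\end{equation}
From now on $f$, $N$ and tightness refer to the current graph and to subsets of $U$. Initially
$Z$ is the set of vertices whose run aborts. Then (I) holds and $\E|Z|\le2\eta n$. Enlarging
$Z$ preserves (I), and so does removing a stub from an abandoned vertex.

Suppose that (I) holds for the final graph $G'$, and that no stubs are left in $U$. Then every
nonempty $X$ with $f(X)<k$ meets $Z$ or $H$. If it meets $H$, then $|X|>L-k\ge L/2$ by (F2).
Therefore
\begin{equation}\label{e:final}
\nu(G')\le k|Z|+2kn/L .
\end{equation}
So for part (ii) it suffices to keep $\E|Z|=O(\eta n)$.

\section{Local reconstruction in directed graphs}\label{s:dir}

In this section we prove Proposition~\ref{p:pair} for directed graphs, in both the edge case
and the vertex case.

\subsection{High level description}

We compute stubs $c$ for $G$ and stubs $c^\rev$ for $G^\rev$. They ask for incoming and
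outgoing arcs respectively. To reach $\Phi(G)$, almost every stub of the rarer kind must share
its arc with a stub of the other kind. A random bucket contains the two kinds in about the
right proportion, so we can match them within buckets. An arc fails to serve its stub only if
its other end is in or next to the same tight set, and this is unlikely.

\subsection{Algorithm}

Each vertex $v$ has $k$ \emph{in-slots} and $k$ \emph{out-slots}. Its first $c(v)$ in-slots
and its first $c^\rev(v)$ out-slots are \emph{active}, and they represent its stubs.

\begin{framed}
\begin{algorithmic}
\Procedure{PairDirected}{}
\State Order the in-slots and the out-slots by independent random permutations
\State Cut both orders into buckets of $s$ consecutive slots (the last may be shorter)
\ForAll{$i$}
  \State In both $i$-th buckets, move the active slots to the front, keeping their order
  \State Match slots that are now in equal positions, if at least one of the two is active
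  \State For each match, add an arc from the out-slot's vertex to the in-slot's vertex
\EndFor
\EndProcedure
\end{algorithmic}
\end{framed}

Loops and arcs that are already present are discarded. The new arcs at a vertex are found by
running \textsc{Demand} for the $O(ks)$ slots in its buckets. Each new arc has an end with a
stub, and the relevant list of that end has fewer than $L$ entries. So we can check whether
the arc is already in $G$. This proves part (iii).

\subsection{Analysis}

Say that a stub at $v$ is \emph{blocked by} a vertex $u$ if $v$ lies in a maximal tight set
$X$ with $u\in X\cup N(X)$. The next lemma also applies to undirected graphs.

\begin{lemma}\label{l:block}
Assume \textup{(I)}. At most $2k^2n$ pairs of a stub and a vertex are blocked. If a stub at
$v$ is not blocked by $u$, then removing it and adding the arc $(u,v)$ preserves \textup{(I)}.
\end{lemma}
\begin{proof}
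A tight set $X$ has $c(X)\le k$ and $|N(X)|\le k$. The maximal ones are disjoint, so the
number of blocked pairs is at most $\sum_Xk(|X|+k)\le2k^2n$.

Only a tight set $Y\ni v$ can become uncovered. By (F3) this requires $u\in Y\cup N(Y)$. But
$Y\cup N(Y)\subseteq X\cup N(X)$ for the maximal tight set $X\supseteq Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pair} for directed graphs]
Fix the ranks. A pair of buckets with $I$ active in-slots and $J$ active out-slots adds at
most $\max\{I,J\}$ arcs. Both counts are hypergeometric, with variance at most $s$. Hence
$\E\max\{I,J\}\le\max\{\E I,\E J\}+2\sqrt s$. There are at most $2kn/s$ pairs of buckets, so
the expected total is at most $\max\{c(V),c^\rev(V)\}+4kn/\sqrt s\le\Phi(G)+4\eta n$. This is
part (i).

For part (ii), by symmetry it is enough to bound $\nu(G')$. Slots fall into four classes,
according to their direction and activity. Condition on which positions of the two
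permutations hold active slots. This determines which positions are matched, and the slots of
each class are still uniformly permuted among the positions of that class. Reveal the matched
pairs one at a time. In each step, the two slots are independent and uniform among the
unrevealed slots of their classes.

Call a step \emph{late} if one of these two classes has fewer than $\eta n$ unrevealed slots.
There are at most $4\eta n$ late steps. If the in-slot is inactive, then the step only adds an
arc and preserves (I). If it is active, we abandon its vertex when the step is late or the
stub is blocked by the vertex of the out-slot. By Lemma~\ref{l:block}, (I) is preserved. A
step that is not late is blocked with probability at most $2k^3n/(\eta n)^2$. There are at
most $kn$ steps, so the expected number of such steps is at most $2k^4/\eta^2=O(\eta n)$. In
the end all stubs are used and $\E|Z|=O(\eta n)$. Now apply~\eqref{e:final}.
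\end{proof}

\section{Local reconstruction of undirected edge connectivity}\label{s:edge}

In this section we prove Proposition~\ref{p:pair} in the undirected edge case, where $k\ge2$.
The two lemmas below also cover the undirected vertex case, for later use.

\subsection{High level description}

To \emph{split} two stubs, at $u$ and $v$, is to remove both and add the edge $uv$. Again we
pair the stubs at random. There is a new way to fail, because a set that contains both ends
loses two stubs and gains nothing. Assume (I), and call $X\subseteq U$ \emph{dangerous} if
$c(X)+f(X)\le k+1$. Call a pair of stubs \emph{bad} if one is blocked by the vertex of the
other, or if some dangerous set contains both. As in Lemma~\ref{l:block}, splitting a pair
that is not bad preserves (I). So we need to show that few pairs share a dangerous set.

\subsection{Properties of dangerous sets}

\begin{lemma}\label{l:conn}
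Assume \textup{(I)}. For each stub, at most $3k$ other stubs lie with it in a connected
dangerous set.
\end{lemma}
\begin{proof}
Let the stub be at $u$, and suppose that some dangerous set $X_0$ contains it and another
stub. The function $\psi=c+2f$ is submodular, and $\psi(X_0)\le2(k+1)-2=2k$. Among the sets
$M$ with $u\in M\subseteq U$, choose an inclusion-maximal minimizer of $\psi$. Then
$c(M)\le2k$ and $|N(M)|\le f(M)\le k$. For a strict superset of $M$ in $U$, let $\Delta c$
and $\Delta f$ be the changes in $c$ and $f$ relative to $M$. By the choice of $M$,
\begin{equation}\label{e:delta}
\Delta c+2\Delta f\ge1 .
\end{equation}

Let $X\ni u$ be dangerous and contain a stub outside $M$. Since $c$ covers $M\cap X$,
submodularity shows that $M\cup X$ has $\Delta c+\Delta f\le1$. With~\eqref{e:delta} this
gives $\Delta f\ge0$, and so $\Delta c=1$ and $\Delta f=0$. Thus $X$ has exactly one stub
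outside $M$, and $\psi(M\cup X)=\psi(M)+1$.

Let $X$ and $X'$ be two such sets whose stubs outside $M$ differ. Then $M\cup X\cup X'$ has
$\Delta c=2$. Since $\Delta f$ is an integer, \eqref{e:delta} gives $\Delta f\ge0$, and so
$\psi(M\cup X\cup X')\ge\psi(M)+2$. By submodularity, $\psi(M\cup(X\cap X'))\le\psi(M)$.
Hence $X\cap X'\subseteq M$.

If $X$ is connected, then $X\setminus M$ contains a vertex of $N(M)$. So at most $k$ stubs
outside $M$ arise from connected sets, in addition to at most $2k$ stubs inside $M$.
\end{proof}

\begin{lemma}\label{l:twin}
Assume \textup{(I)}. Suppose that two stubs lie together in a dangerous set, but in no
connected one. Then we are in the vertex case, and the stubs lie in disjoint connected sets
$Y,Y'\subseteq U$ with $c(Y)=c(Y')=1$, $N(Y)=N(Y')$ and $|N(Y)|=k-1$.
\end{lemma}
\begin{proof}
Let $X$ be dangerous and contain both stubs. By (F4) its components are dangerous, so the
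stubs lie in different components $Y$ and $Y'$. In the edge case this would give
$c(X)+f(X)\ge2k>k+1$. In the vertex case,
\[
k+1\ \ge\ c(X)+f(X)\ \ge\ \bigl(c(Y)+|N(Y)|\bigr)+c(Y')+|N(Y')\setminus N(Y)|\ \ge\ k+1 .
\]
So $c(Y)+|N(Y)|=k$, $c(Y')=1$ and $N(Y')\subseteq N(Y)$. The same holds with $Y$ and $Y'$
exchanged.
\end{proof}

\subsection{Algorithm}

Each vertex $v$ has $k$ slots, of which the first $c(v)$ are active.

\begin{framed}
\begin{algorithmic}
\Procedure{PairUndirected}{}
\State Order the slots by a random permutation
\State Cut the order into buckets of $s$ consecutive slots (the last may be shorter)
\State In each bucket, split the first two active slots, then the next two, and so on
\EndProcedure
\end{algorithmic}
\end{framed}

\begin{proof}[Proof of Proposition~\ref{p:pair} in the undirected edge case]
At most $c(V)/2\le\Phi(G)$ edges are added. Loops and repeated edges are discarded, and part
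(iii) holds as in Section~\ref{s:dir}.

For part (ii), fix the ranks and condition on which positions hold active slots. Reveal the
splits one at a time. Each one is a uniformly random pair of the remaining stubs. Call a step
\emph{late} if fewer than $\eta n$ stubs remain. If the step is late or its pair is bad,
abandon both vertices. This preserves (I).

By Lemmas~\ref{l:block}, \ref{l:conn} and~\ref{l:twin}, at any time there are $O(k^3n)$ bad
pairs. So a step that is not late is bad with probability $O(k^3/(\eta^2n))$, and the expected
number of such steps is $O(k^4/\eta^2)=O(\eta n)$. There are at most $\eta n$ late steps. In
the end at most one stub per bucket is left, and we abandon these at most $2kn/s$ vertices
too. Thus $\E|Z|=O(\eta n)$, and~\eqref{e:final} applies.
\end{proof}

\section{Local reconstruction of undirected vertex connectivity}\label{s:vertex}

In this section we prove the last case of Proposition~\ref{p:pair}. Recall that $H$ is now
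the set of vertices of degree at least $L$ in $G$. No new edge will touch $H$.

\subsection{High level description}

Random pairing alone does not work here. In $K_{k-1,n-k+1}$, every vertex of the large side
has one stub, and a matching on that side leaves linearly many components behind the same
$k-1$ vertices. We isolate this obstacle as follows.

\begin{defn}
A \emph{leaf} is a component $Y$ of the current graph minus $H$ that is disjoint from $Z$ and
has $c(Y)=1$ and $|N(Y)|=k-1$. Its \emph{type} is the set $N(Y)$.
\end{defn}

We first get rid of all leaves, never splitting the stubs of two leaves of the same type.
When only leaves of one type remain, we pay a whole edge for each of them. The term $b(G)$ in
$\Phi(G)$ accounts for this cost. Afterwards we run \textsc{PairUndirected}.

\subsection{Algorithm}

A \emph{cell} is a component of $G-H$. It is \emph{poor} if it has at most $L$ vertices, at
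most $k-1$ neighbors, and no vertex whose run of \textsc{Demand} aborts. For the analysis, we
abandon one vertex of every cell with more than $L$ vertices. A poor cell and its stubs are
\emph{owned} by its smallest vertex. Every other stub is owned by the vertex that carries it.
So a vertex owns at most $kL$ stubs.

Order $V$ by a random permutation and cut it into buckets of $s$ consecutive vertices, the
last possibly shorter. Each bucket works on the cells and stubs that its vertices own. It
keeps a collection of \emph{groups}, which at first are its poor cells. For a set $S$ of
$k-1$ vertices, the \emph{excess} of $S$ in the bucket is
\[
e_S=2\cdot\#\{\text{groups $Y$ with }N(Y)\subseteq S\}-\#\{\text{remaining stubs of the bucket}\}.
\]

\begin{framed}
\begin{algorithmic}
\Procedure{RemoveLeaves}{bucket}
\While{some group has exactly one stub}
  \State Among these groups, choose $Y$ so that $S=N(Y)$ has the largest excess
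  \If{some stub $\tau$ of the bucket is not in a one-stub group with neighborhood $S$}
    \State Split $\tau$ with the stub of $Y$
    \If{$\tau$ was in a group $Y'$ with $N(Y')\subseteq S$}
      \State Replace the groups $Y$ and $Y'$ by the group $Y\cup Y'$
    \Else
      \State Discard $Y$, and the group of $\tau$ if there is one, from the collection
    \EndIf
  \Else
    \State Let $z$ be the vertex that carries the stub of $Y$, and abandon $z$
    \State Join $z$ to the vertices of the other stubs of the bucket \Comment{a star}
    \State Remove all stubs and groups of the bucket
  \EndIf
\EndWhile
\EndProcedure
\end{algorithmic}
\end{framed}

Ties are broken lexicographically. The stubs of a discarded group stay in the bucket. When
all buckets are done, we run \textsc{PairUndirected} on the remaining stubs.

A vertex can find its owner, and the owner's bucket can be simulated, with $\poly(k/\eta)$
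queries. Each vertex gains at most $k+s$ edges. So part (iii) of Proposition~\ref{p:pair}
holds as before.

\subsection{Analysis}

We imagine that the buckets are processed one after another.

\begin{lemma}\label{l:leaves}
\textsc{RemoveLeaves} preserves \textup{(I)}. When all buckets are done there is no leaf.
\end{lemma}
\begin{proof}
At all times, each group is a component of the current graph minus $H$ that avoids $Z$ and
has at most $k-1$ neighbors. Every other component meets $Z$ or has at least $k$ neighbors.
This is true for the cells, and each operation keeps it true. So, as long as (I) holds, the
leaves are exactly the groups with one stub. It remains to check (I). By (F4), it is enough
to consider sets $X\subseteq U$ that are connected after the operation.

Consider a split. Its two ends lie in different components of the graph minus $H$. If $X$
contains exactly one end, then the other end was not in $N(X)$. So $X$ loses a stub and gains
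a neighbor. If $X$ contains both ends and becomes uncovered, then it was dangerous, and
Lemma~\ref{l:twin} gives two sets with the same $k-1$ neighbors. They lie in different
components of the graph minus $H$, so all these neighbors are in $H$. The two sets are
therefore leaves of the same type, contrary to the choice of $\tau$.

Consider a star. A connected set $X\subseteq U$ avoids $z$, so it contains at most one of the
other ends. If it contains one, it loses a stub and gains the new neighbor $z$.
\end{proof}

\begin{lemma}\label{l:excess}
Suppose that a bucket starts with $a$ stubs, and let $e^*$ be the initial value of
$\max\{0,\max_Se_S\}$. Then the number of edges it adds, plus half the number of stubs it
leaves, is at most $(a+e^*)/2$.
\end{lemma}
\begin{proof}
By (I), a group $Y$ has at least $k-|N(Y)|\ge1$ stubs. This has two consequences. First, if
the bucket has no leaf of type $S$, then $e_S\le0$. Second, $e_S+e_{S'}\le0$ for $S\ne S'$,
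because a group that is counted for both sets has at least two stubs.

Hence, when the procedure chooses $S$, every other set $S'$ has $e_{S'}\le0$. A split removes
two stubs and lowers the number of groups counted for $S$ by exactly one. It does not raise
that number for any $S'\ne S$. So $e_S$ is unchanged, and $e_{S'}\le2$ afterwards. Thus no
excess ever exceeds $\max\{2,e^*\}$.

Splits do not change the quantity to be bounded, which starts at $a/2$. If a star is built on
$\ell$ stubs, then at that moment $\ell=e_S\le\max\{2,e^*\}$. The star raises the quantity by
$(\ell-1)-\ell/2\le e^*/2$.
\end{proof}

\begin{lemma}\label{l:conc}
Fix the ranks, and let $c$ be the initial stub vector. The expected sum of $e^*$ over all
buckets is at most $\max\{0,2b(G)-c(V)\}+6\eta n$.
\end{lemma}
\begin{proof}
Fix a bucket $B$. For a set $S$ of $k-1$ vertices, let $n_S$ be the number of poor cells with
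neighborhood exactly $S$, and let $n_S(B)$ count those owned by $B$. Call $S$ \emph{frequent}
if $n_S\ge\eta^2n$. There are at most $\eta^{-2}$ frequent sets.

For frequent $S$, the initial excess is a sum $\sum_{v\in B}y_v$ with $|y_v|\le kL$. The poor
cells that it counts are components of $G-S$, so $\sum_{v\in V}y_v\le2b(G)-c(V)$. Since $B$ is
a uniform sample without replacement, the excess has mean at most
$\frac{|B|}{n}(2b(G)-c(V))$ and standard deviation at most $kL\sqrt s$. The expected absolute
deviations of all frequent sets add up to at most $kL\sqrt s/\eta^2=\eta s$.

For any other $S$ we use $e_S\le n_S(B)$, which holds because groups with two or more stubs
make no positive contribution. Summing over these sets,
\[
\E\sum_Sn_S(B)^2\le s+\frac{s^2}{n^2}\sum_Sn_S^2\le s+\eta^2s^2 .
\]
So the largest of their $n_S(B)$ has expectation at most $2\eta s$.

Altogether $\E e^*\le\frac{|B|}{n}\max\{0,2b(G)-c(V)\}+3\eta s$. There are at most $2n/s$
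buckets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pair} in the undirected vertex case]
\textsc{PairUndirected} adds at most one edge per two stubs. By Lemmas~\ref{l:excess}
and~\ref{l:conc}, the expected number of edges added in the two phases is at most
$\max\{c(V)/2,b(G)\}+3\eta n\le\Phi(G)+3\eta n$. This is part (i).

For part (ii), the first phase abandons at most $n/L+2n/s$ further vertices. Fix its outcome.
We repeat the analysis of \textsc{PairUndirected} from Section~\ref{s:edge}, and we now also
maintain that there is no leaf. This holds at the start by Lemma~\ref{l:leaves}.

A split can create a leaf only by joining two components of the graph minus $H$ that have
three stubs in total, or by acting inside one component that has three stubs. In the first
case, one of the two components has a single stub, avoids $Z$, and has at most $k-1$
neighbors. By (I) it was already a leaf, which is impossible. We declare the pairs of the
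second case bad as well, and there are $O(kn)$ of them. Since we abandon the ends of bad
pairs, no leaf ever appears.

It remains to count the bad pairs described by Lemma~\ref{l:twin}. The sets $Y$ and $Y'$ of
that lemma are not leaves, so they have a common neighbor $x\notin H$. Pick neighbors $y\in Y$
and $y'\in Y'$ of $x$. The degree of $x$ is at most $L+k+s\le3s$, so there are at most
$9s^2n$ triples $(x,y,y')$. Both $Y$ and $Y'$ are tight. Hence the two stubs lie in the
maximal tight sets of $y$ and $y'$, each of which has at most $k$ stubs. This gives
$O(k^2s^2n)$ pairs.

In total there are $O(k^3s^2n)$ bad pairs at any time. So the expected number of bad steps
that are not late is $O(k^4s^2/\eta^2)$, which is $O(\eta n)$ because $n\ge n_0$. As before
$\E|Z|=O(\eta n)$, and~\eqref{e:final} applies.
\end{proof}

\section{Tolerant testers}\label{s:est}

In this section we prove Theorem~\ref{t:est} and Corollary~\ref{c:tol}. One could estimate
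$|A|$ by sampling, in the manner of~\cite{B08}, but it is much cheaper to estimate $\Phi(G)$
directly. Vertices of small rank are expensive to query, so we sample them less often and give
them more weight. Runs of \textsc{Demand} are no longer aborted.

\begin{proof}[Proof of Theorem~\ref{t:est}]
By~\eqref{e:phi}, it suffices to estimate $\Phi(G)$ to within $\beta n/2$. Put
$\rho_0=\beta/(20k)$ and $\Lambda=\ln(1/\rho_0)$. In a \emph{trial} we choose a uniform vertex
$v$ and draw its rank $\rho$ from the density $q(\rho)=2\rho/(1-\rho_0^2)$ on $[\rho_0,1]$.
All other vertices get fresh uniform ranks.

\emph{Estimating $\nu$.} A trial outputs $d(v)/q(\rho)$. Since $d(V)=\nu(G)$ for every
ranking and $d(v)\le k$, the mean lies between $\nu(G)/n-k\rho_0$ and $\nu(G)/n$. The second
moment is at most $k^2\int_{\rho_0}^1d\rho/q(\rho)=O(k^2\Lambda)$. By~\eqref{e:cost}, a trial
makes $O(k^2\Lambda)$ queries in expectation. By Chebyshev's inequality,
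$O(k^2\Lambda/\beta^2)$ trials estimate $\nu(G)$ to within $\beta n/10$ with probability
$0.99$. For directed graphs we do the same for $G^\rev$.

\emph{Estimating $b$.} This is needed only in the undirected vertex case. Let
$D=k+\lceil20/\beta\rceil$. Let $H$ now be the set of vertices of degree at least $D$, and
again call the components of $G-H$ cells. For $S\subseteq H$ with $|S|<k$, let $b_S$ be the
number of cells $Y$ with $N(Y)\subseteq S$, and let $b^*=\max_Sb_S$. Clearly $b^*\le b(G)$.
Conversely, take any $S\subseteq V$ with $|S|<k$. Each component of $G-S$ meets $H$, or is
adjacent to $S\setminus H$, or is a cell counted by $b_{S\cap H}$. Those of the first kind
have more than $D-k$ vertices, and there are at most $kD$ of the second kind. So
$b(G)\le b^*+\beta n/10$.

A trial with $v\notin H$ now explores the cell $Y$ of $v$. It gives up on meeting a vertex of
$Y$ of lower rank, or a $k$-th vertex of $H$. Otherwise it \emph{reports} $N(Y)$. As before,
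this takes $O(k^2\Lambda)$ queries in expectation. Each cell has one vertex of lowest rank.
So for fixed $S$, the variable
$\mathbf 1[\text{a subset of $S$ is reported}]/q(\rho)$ has mean between $b_S/n-\rho_0$ and
$b_S/n$, and second moment $O(\Lambda)$.

The value $b^*$ matters only if $b^*>\nu(G)/2+\beta n/10$. In that case let $S$ attain it, and
let $n_S$ be the number of cells counted by $b_S$ that have $k-1$ neighbors. These cells have
neighborhood exactly $S$. Since $\nu(G)\ge2b_S-n_S$, we have $n_S>\beta n/5$. As
$q\ge2\rho_0$, a trial reports exactly $S$ with probability at least
$2\rho_0(\beta/5-\rho_0)\ge\beta^2/(100k)$. So we run $O(k/\beta^2)$ trials and list the
reported sets. With probability $0.99$ the list contains $S$.

We then estimate $b_{S'}$ for every listed set $S'$, by the median of $O(\Lambda)$ averages of
$O(\Lambda/\beta^2)$ new trials each. The same trials serve all listed sets. With probability
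$0.99$, all these estimates are correct to within $\beta n/10$. The largest of them and of the
estimate for $\nu(G)/2$ is then within $3\beta n/10$ of $\Phi(G)$.

The expected number of queries is $O(k^4\Lambda^3/\beta^2)$. Stopping at a large constant
multiple of this bound keeps the success probability above $2/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:tol}]
Since $m\ge kn/2$, it is enough to estimate $\opt(G)$ to within $\gamma kn/5$. If
$k\le20/\gamma$, apply Theorem~\ref{t:est} with $\beta=\gamma k/20$.

Suppose that $k>20/\gamma$, and put $\sigma=\sum_v\max\{0,k-\indeg(v)\}$. Singletons show that
$\nu(G)\ge\sigma$. By (F2), $k-f(X)\le k-\indeg(v)+|X|$ for any $v\in X$, and so
$\nu(G)\le\sigma+n$. The same holds for $G^\rev$, and $b(G)\le n$. Hence replacing the
deficiencies by these degree sums, and dropping $b(G)$, changes $\Phi(G)$ by at most $n$.
By~\eqref{e:phi} with $\beta=1$, the result is within $2n<\gamma kn/10$ of $\opt(G)$. The
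degree sums can be estimated to within $\gamma kn/10$ from the degrees of $O(1/\gamma^2)$
random vertices.
\end{proof}

\end{document}
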